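# Mixtures of Bose-Einstein Condensates beyond the Solvable Model: Sharp Mean-Field Estimates for Any Number of Species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped bosonic mixtures with anharmonic traps and interactions are compared with their Gross-Pitaevskii description at finite particle number $N$. The masses, the populations and the number of species are arbitrary. For a uniformly convex potential energy, the mean-field solution is shown to be unique, and the correlation energy is enclosed between two explicit mean-field expressions. Both are exact for every harmonic-interaction model. For couplings of order $1/N$, in convex as well as in miscible repulsive mixtures, we prove that the reduced density matrix of any $k$ particles lies within $Ck/N$ of the mean-field product in trace norm. This rate is optimal up to $k=N$. Finally, the variance per particle of one-body observables is determined up to $CN^{-1/2}$. The constants do not depend on the number of species, which may be as large as $N$.

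## I. INTRODUCTION

Mixtures of Bose-Einstein condensates [1] are usually described by coupled Gross-Pitaevskii equations. Only a many-body treatment can tell how accurate this description is, and for which observables.

Klaiman, Streltsov, and Alon [2] examined the question in the harmonic-interaction model (HIM), extending the solution of Cohen and Lee [3] to a symmetric two-species mixture. In the infinite-particle limit, their energy per particle and lowest-order densities tend to the mean-field values, whereas the center-of-mass variances do not. The model has since been solved for generic two-species mixtures [4] and for multiple-species mixtures [5]. These results rely on all forces being harmonic.

For other interactions, the closest work is that of Michelangeli, Nam, and Olgiati [6]. They treat two species with fixed population ratios under a miscibility condition. They prove convergence of the reduced density matrices of fixed order and, for mean-field interactions, the validity of Bogoliubov theory up to $o(1)$ errors. For a single species, Bogoliubov theory [7,8], its corrections [9], and the fluctuations of one-body observables [10] are well understood. All these works use the permutation symmetry of macroscopically populated species.

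In this work we require neither solvability nor permutation symmetry. We obtain:

1. A two-sided bound on the correlation energy of convex mixtures, valid for every $N$ and every coupling strength, which reduces to the exact value for the HIM (Theorem 1). Uniqueness of the mean-field solution and an explicit depletion bound follow (Theorem 2).
2. The optimal rate $k/N$ for all $k$-particle reduced density matrices (Theorem 3). In the infinite-particle limit of an interacting mixture, mean-field theory describes all groups of $k$ particles if and only if $k=o(N)$.
3. The variances of one-body observables, with an error uniform in the number of species and their populations (Theorem 4).

To our knowledge these statements are new, and the range of $k$ in Theorem 3 is new even for one species.

Several ingredients are borrowed. The control representation of the ground-state energy is classical [11]. Jackson and Lacker [12], following Ref. [13], used convexity to bound the cost of independent controls over a finite time horizon in terms of mixed second derivatives. Theorem 1 is a stationary, two-sided counterpart of their estimate, with a sharp constant. Sharp dependence on $k$ has been studied for classical Gibbs measures and for mean-field dynamics [14]. The projections $p_i,q_i$ below are those of Pickl [15], and the operator $\varepsilon$ is the usual Bogoliubov frequency operator [7].

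As in Ref. [2], "Gross-Pitaevskii" refers to the product-state (Hartree) theory with the actual pair potentials.

## II. MIXTURES WITH ANHARMONIC INTERACTIONS

Consider $N$ particles in $d$ dimensions, divided into $P$ species, $1\le P\le N$. In mass-weighted coordinates, with $\hbar=1$,

$$
H=-\tfrac12\Delta+V,\qquad V=\sum_iU_i(x_i)+\sum_{i<j}W_{ij}(x_i,x_j). \tag{1}
$$

The potentials depend only on the species of the particles, and $W_{ji}(y,x)=W_{ij}(x,y)$. The ground state $\Psi>0$ on $L^2(\mathbb R^{dN})$ is unique, so it is also the bosonic ground state. Its energy is $E$. We treat two classes.

*Convex mixtures.* The potentials are $C^2$ with bounded second derivatives, and

$$
0<\omega^2\le \operatorname{Hess}V\le\Omega^2 . \tag{2}
$$

We set $\xi_{ij}=\sup|\nabla_i\nabla_jW_{ij}|$, with the Hilbert-Schmidt norm, and $\Xi^2=\sum_{i\ne j}\xi_{ij}^2$. Only the total potential has to be convex. The class contains every stable HIM. It also contains harmonically trapped mixtures with attractions such as $\sqrt{1+r^2}$ of any strength, or with smooth repulsions whose curvature does not overcome the trap.

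*Miscible mixtures.* The traps are arbitrary continuous functions tending to infinity. The $W_{ij}$ are bounded and continuous, and can be supplemented by such kernels $W_{ii}$ so that

$$
\sum_{i,j}\iint W_{ij}\,d\nu_i\,d\nu_j\ge0 \tag{3}
$$

for all finite signed measures $\nu_i$. For translation-invariant interactions, this holds if the matrix of Fourier transforms $[\widehat W_{ab}]$ of the species' pair potentials is positive semidefinite. For $P=2$ this is the miscibility condition of Ref. [6]. Here we set $\xi_{ij}=4\sup|W_{ij}|$, including $i=j$.

A *mean-field solution* is a product $\Phi=\prod_i\phi_i(x_i)$ in which $\phi_i>0$ is the normalized ground state of

$$
-\tfrac12\Delta+V_i,\qquad V_i(x)=U_i(x)+\sum_{j\ne i}\int W_{ij}(x,y)\phi_j(y)^2dy . \tag{4}
$$

Minimizing the energy over all products gives such a solution, and so does minimizing over products with one orbital per species. The minimizers exist by compactness. We fix a solution and write $E_{GP}=\langle\Phi,H\Phi\rangle$ and $E_{cor}=E_{GP}-E$.

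It is convenient to divide wave-functions by $\Phi$. Put $\mu_i=\phi_i^2dx$, $\mu=\prod_i\mu_i$, $v=-\log\Phi$, and $\psi=\Psi/\Phi$. From now on, norms refer to $L^2(\mu)$, and $\langle\cdot\rangle$ is the expectation in $\psi$. Then

$$
\Phi^{-1}(H-E_{GP})\Phi=L+R,\qquad L=\sum_iL_i,\qquad R=\sum_{i<j}w_{ij}, \tag{5}
$$

where $L_i=-\frac12\Delta_i+\nabla_iv\cdot\nabla_i\ge0$ and

$$
w_{ij}(x,y)=\iint W_{ij}\,d(\delta_x-\mu_i)\,d(\delta_y-\mu_j). \tag{6}
$$

Each $w_{ij}$ has zero mean in either variable. Let $p_i$ denote integration over $x_i$ against $\mu_i$, and let $q_i=1-p_i$. The operator $n=\sum_iq_i$ counts the particles outside their mean-field orbitals.

We use two results of Brascamp and Lieb [16].

- Under (2), the ground state $e^{-u}$ satisfies $\omega\le\operatorname{Hess}u\le\Omega$. This is their theorem on marginals of a Gaussian times a log-concave or log-convex function, applied to the Trotter product.
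- A probability density $e^{-2u}$ with $\operatorname{Hess}u\ge\omega$ satisfies $\operatorname{Var}f\le(2\omega)^{-1}\int|\nabla f|^2e^{-2u}$.

Each $V_i$ inherits (2). Hence $\omega\le\operatorname{Hess}v\le\Omega$ and

$$
L_i\ge\omega q_i . \tag{7}
$$

For miscible mixtures we *define* $\omega$ as the smallest spectral gap of the operators (4), so that (7) holds again.

Theorems 1 and 2 need no scaling of the couplings. Theorems 3 and 4 concern the *mean-field regime*

$$
\xi_{ij}\le\Lambda/N, \tag{8}
$$

with $N\ge4\Lambda/\omega$ in the miscible case. The positive constants $C,c$ depend only on $d,\Lambda/\omega^2,\Omega/\omega$ for convex mixtures, and only on $\Lambda/\omega$ for miscible ones.

## III. PROPERTIES AND ANALYSIS

### A. Ground-state energy

Let the mixture be convex and write $\Psi=e^{-u}$. By elliptic regularity, $u$ and $v$ are $C^3$.

Let $\beta_t$ be a Brownian motion in $\mathbb R^{dN}$. Call $X_t=X_0+\int_0^t\alpha_s\,ds+\beta_t$ *admissible* if it is adapted, $\mathbb E\int_0^T|\alpha|^2dt<\infty$ for all $T$, and $\sup_t\mathbb E|X_t|^2<\infty$. Define

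$$
J_T=\mathbb E\int_0^T\left[\tfrac12|\alpha_t|^2+V(X_t)\right]dt .
$$

In this subsection, $O(1)$ means bounded as $T\to\infty$ at fixed $N$. The Schrödinger equation reads $\frac12|\nabla u|^2-\frac12\Delta u=V-E$. Itô's formula for $u(X_t)$ therefore gives

$$
J_T=TE+\tfrac12\mathbb E\int_0^T|\alpha_t+\nabla u(X_t)|^2dt+O(1). \tag{9}
$$

We now evaluate $J_T$ in a second way. Let $Y_t$ be the stationary solution of $dY=-\nabla v(Y)dt+d\beta$, driven by the *same* Brownian motion. Its law is $\mu$ and its generator is $-L$. The difference $Z=X-Y$ is absolutely continuous, with $\dot Z=\alpha+\nabla v(Y)$.

For a vector field $a$ with components in the domain of $L$, the process $a(Y_t)+\int_0^tLa(Y_s)ds$ is a square-integrable martingale. Integration by parts in time gives

$$
\mathbb E\int_0^T\left[a(Y)\cdot\dot Z-La(Y)\cdot Z\right]dt=\mathbb E\left[a(Y_t)\cdot Z_t\right]_0^T=O(1). \tag{10}
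$$

Differentiating $\frac12|\nabla v|^2-\frac12\Delta v=V-R-E_{GP}$ yields $L\nabla v=\nabla(V-R)$. Insert $\alpha=\dot Z-\nabla v(Y)$ into $J_T$ and use (10) with $a=\nabla v$. Since $\int(\frac12|\nabla v|^2+V)d\mu=E_{GP}$, we find

$$
J_T=TE_{GP}+\mathbb E\int_0^T\left[\tfrac12|\dot Z|^2+\Gamma+\nabla R(Y)\cdot Z\right]dt+O(1), \tag{11}
$$

where $\Gamma=V(X)-V(Y)-\nabla V(Y)\cdot Z$.

For a constant positive-definite matrix $S$, set $a_S=(S+L)^{-1}\nabla R$. Here $S$ acts on the vector index and commutes with $L$. By (10), the last term of the integrand in (11) can be replaced by $a_S(Y)\cdot(\dot Z+SZ)$. We complete the square and note that $\dot Z\cdot SZ$ is a total derivative. The result is

$$
J_T=T\left(E_{GP}-\tfrac12\|a_S\|^2\right)+\mathbb E\int_0^T\left[\tfrac12|\dot Z+SZ+a_S(Y)|^2+\Gamma-\tfrac12|SZ|^2\right]dt+O(1). \tag{12}
$$

Suppose that $0<A_-\le\operatorname{Hess}V\le A_+$ with constant matrices $A_\pm$. Then $\frac12Z\cdot A_-Z\le\Gamma\le\frac12Z\cdot A_+Z$. We make two choices.

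First take $S=A_-^{1/2}$, and let $X$ be the stationary diffusion with drift $-\nabla u(X)$. The integrand in (9) vanishes and that in (12) is nonnegative. Letting $T\to\infty$ gives $E\ge E_{GP}-\frac12\|a_S\|^2$.

Next take $S=A_+^{1/2}$, and define $X=Y+Z$ by $\dot Z=-SZ-a_S(Y)$, $Z_0=0$. This process is admissible because $S>0$. The integrand in (12) is now nonpositive, so (9) gives $E\le E_{GP}-\frac12\|a_S\|^2$.

For a simpler upper bound, note that $\nabla R$ has zero mean and that $L\ge\omega$ on functions of zero mean. For fixed $i$, the functions $\nabla_iw_{ij}$ are mutually orthogonal. The variance inequality in $x_j$ then gives

$$
\|\nabla R\|^2=\sum_{i\ne j}\|\nabla_iw_{ij}\|^2\le\frac{\Xi^2}{2\omega}. \tag{13}
$$

Choosing $A_-=\omega^2$ completes the proof of the following.

**Theorem 1.** *For a convex mixture with $0<A_-\le\operatorname{Hess}V\le A_+$, and for every $N$,*

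$$
\tfrac12\big\|(A_+^{1/2}+L)^{-1}\nabla R\big\|^2\le E_{cor}\le\tfrac12\big\|(A_-^{1/2}+L)^{-1}\nabla R\big\|^2 . \tag{14}
$$

*In particular, $E_{cor}\le\Xi^2/(16\omega^3)$.*

Both sides of (14) are computed from the mean-field solution. For any HIM we may take $A_-=A_+$, and both inequalities become equalities.

The constant $1/16$ is optimal. Two oscillators of frequency $\omega_0$ coupled by $\kappa x_1x_2$ have $\Xi^2=2\kappa^2$ and $E_{cor}=\kappa^2/(8\omega_0^3)+O(\kappa^4)$.

In the regime (8), the error in the *total* energy is at most $\Lambda^2/(16\omega^3)$. More generally, the error per particle is small whenever $\sum_j\xi_{ij}^2$ is small for each $i$, however many particles and species are present.

### B. Uniqueness and stability of the mean-field (Gross-Pitaevskii) solution

Let $\Phi'$ be a second mean-field solution of a convex mixture. Take for $X$ its stationary diffusion, with $X_0$ independent of $Y_0$. Then $J_T=T\langle\Phi',H\Phi'\rangle$.

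The pairs $(X_i,Y_i)$ are independent for different $i$, and $\nabla_iw_{ij}$ has zero mean in $x_j$. Hence $\mathbb E[\nabla R(Y)\cdot Z]=0$. Equation (11) implies

$$
\langle\Phi',H\Phi'\rangle-\langle\Phi,H\Phi\rangle\ge\tfrac12\omega^2\,\mathcal W_2(\Phi^2,\Phi'^2)^2,
$$

where $\mathcal W_2$ is the quadratic Wasserstein distance. Interchanging the two solutions shows that they coincide.

Next consider the potentials $V^{(t)}=V+(t-1)R$. The state $\Phi$ is a mean-field solution for all of them, and (5) becomes $L+tR$. Both $V^{(0)}$ and $V^{(1)}$ obey (2). Put

$$
s=\frac{\omega^2}{2\Omega^2},\qquad\delta=\frac{s}{1+s}\ge\frac{\omega^2}{3\Omega^2}.
$$

For $t=1+s$ and for $t=-s$ we then have $\operatorname{Hess}V^{(t)}\ge\omega^2/2$.

Theorem 1 at $t=1+s\le3/2$, together with (7), gives

$$
L+tR\ge-\frac{t^2\|\nabla R\|^2}{2(1+2^{-1/2})^2\omega^2}.
$$

Dividing by $t$ and adding $\delta L$, we obtain

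$$
L+R\ge\delta L-\frac{\|\nabla R\|^2}{3\omega^2}. \tag{15}
$$

Since $\langle L+R\rangle\le0$, Eqs. (7), (13), and (15) bound the depletion.

**Theorem 2.** *A convex mixture has exactly one mean-field solution. It minimizes the energy among all product states and has one orbital per species. The total number of depleted particles satisfies*

$$
\langle n\rangle\le\frac{\Omega^2\,\Xi^2}{2\omega^6}.
$$

In particular, spontaneous demixing, which is excluded by ansatz in Ref. [2], cannot occur in this class.

We now turn to small deformations of $\Phi$. Let $\mathfrak h$ be the real Hilbert space of $f=(f_1,\dots,f_N)$ with $f_i\in L^2(\mu_i)$ of zero mean and $\|f\|^2=\sum_i\|f_i\|^2$. Define

$$
(Df)_i=L_if_i,\qquad(Kf)_j(y)=\sum_{i\ne j}\int w_{ij}(x,y)f_i(x)\,d\mu_i(x).
$$

The energy $L+tR$ of the normalized product $\prod_i(1+\tau f_i)$ is $\tau^2\langle f,(D+2tK)f\rangle+O(\tau^3)$. For $t=1+s$ and $t=-s$ it is nonnegative, by Theorem 2. Consequently $\delta D\le D+2K\le\delta^{-1}D$.

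For miscible mixtures in the regime (8), the corresponding bounds follow from the familiar positivity argument [7]. Equation (3) with $\nu_i=\delta_{x_i}-\mu_i$ gives $R\ge-\Lambda/2$. With $\nu_i=f_i\mu_i$ it gives $K\ge-\Lambda/N\ge-\omega/4$. Moreover, $\|K\|\le\Lambda$.

From here on we assume (8) and use units with $\omega=1$. In both classes we have shown that

$$
cL\le\mathcal H+C,\qquad cD\le D+2K\le CD, \tag{16}
$$

where $\mathcal H=L+R+E_{cor}\ge0$ and $\mathcal H\psi=0$. Introduce

$$
\varepsilon=\big[D^{1/2}(D+2K)D^{1/2}\big]^{1/2},\qquad G=D^{1/2}\varepsilon^{-1}D^{1/2}. \tag{17}
$$

The square root is operator monotone, so $cD\le\varepsilon\le CD$ and $c\le G\le C$. Furthermore, $G=1$ if and only if $K=0$.

Finally, let $b_i(f_i)=p_if_i$, meaning multiplication by $f_i$ followed by $p_i$. Set

$$
b(f)=\sum_ib_i(f_i),\qquad Q(f)=b^\dagger(f)+b(f),\qquad\Pi(f)=b^\dagger(f)-b(f).
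$$

The $b(f)$ commute among themselves, and

$$
[b(f),b^\dagger(g)]=\langle f,g\rangle-\sum_i\left[\langle f_i,g_i\rangle q_i+b_i^\dagger(g_i)b_i(f_i)\right]. \tag{18}
$$

Since $b_i=b_iq_i$, the Cauchy-Schwarz inequality and (18) give

$$
\|b(f)\chi\|\le\|f\|\,\|n^{1/2}\chi\|,\qquad\|b^\dagger(f)\chi\|\le\|f\|\,\|(1+n)^{1/2}\chi\|. \tag{19}
$$

The following estimates are derived from (16) in the Appendix.

**Lemma.** *For a convex or miscible mixture in the regime (8), for $i\ne j$ and $f\in\mathfrak h$,*

$$
\langle q_i(1+L)\rangle\le C/N,\qquad\langle q_iq_j\rangle\le C/N^2, \tag{20}
$$

$$
\big\|[Q(f)-\Pi(Gf)]\psi\big\|\le CN^{-1/2}\|f\|, \tag{21}
$$

$$
|\langle b_i(f_i)\rangle|\le C\|f_i\|/N . \tag{22}
$$

### C. Intra- and inter-species reduced density matrices

Let $I$ be any set of $k$ particles, of the same or of different species. Let $\gamma_I$ be their reduced density matrix, of unit trace. Its mean-field counterpart is $p_I=\prod_{i\in I}p_i$, the projection on the constant function $1$.

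Write $n_I=\sum_{i\in I}q_i$, and let $\Theta_1$ and $\Theta_2$ project on $n_I=1$ and $n_I\ge2$. Splitting $\gamma_I$ into blocks with respect to $p_I$ gives

$$
\|\gamma_I-p_I\|_1\le2\langle n_I\rangle+2\|\Theta_1\gamma_I1\|+2\|\Theta_2\gamma_I1\|.
$$

By (20), $\langle n_I\rangle\le Ck/N$ and

$$
\|\Theta_2\gamma_I1\|\le\|\Theta_2\psi\|\le\langle n_I(n_I-1)\rangle^{1/2}\le Ck/N .
$$

The real unit vectors in the range of $\Theta_1$ are $b^\dagger(f)1$, with $f$ supported in $I$ and $\|f\|=1$. For such $f$ we have $p_Ib(f)=b(f)-b(f)\Theta_2$. Thus, by (19) restricted to $I$, (20), and (22),

$$
|\langle b^\dagger(f)1,\gamma_I1\rangle|=|\langle p_Ib(f)\rangle|\le\frac{C\sqrt k}{N}+\langle n_I\Theta_2\rangle^{1/2}\le\frac{Ck}N .
$$

Altogether, $\|\gamma_I-p_I\|_1\le Ck/N$.

For a lower bound, let $z=\langle1,\psi\rangle>0$ be the overlap of $\Psi$ and $\Phi$. We have $\|\gamma_I-p_I\|_1\ge2\langle1-p_I\rangle$. If at least one particle is excited, a uniformly chosen set $I$ contains an excited particle with probability at least $k/N$. The average of $\langle1-p_I\rangle$ over $I$ is therefore at least $(k/N)(1-z^2)$.

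To estimate $z$, put $f^\pm=(1\pm G)f$. The vector in (21) is $[b^\dagger(f^-)+b(f^+)]\psi$. Its inner product with $b^\dagger(f^-)1$ equals

$$
z\|f^-\|^2+\langle\psi,b^\dagger(f^+)b^\dagger(f^-)1\rangle .
$$

The second term is at most $\sqrt{2(1-z^2)}\,\|f^+\|\|f^-\|$ in modulus. Hence $z\|1-G\|\le C(\sqrt{1-z^2}+N^{-1/2})$. Since $G$ is bounded and $1-z\le\sqrt{1-z^2}$, the factor $z$ on the left can be dropped. We have proved:

**Theorem 3.** *For a convex or miscible mixture in the regime (8), and for every $1\le k\le N$,*

$$
\frac kN\left(c\|1-G\|^2-\frac CN\right)\le\max_{|I|=k}\|\gamma_I-p_I\|_1\le C\,\frac kN . \tag{23}
$$

The upper bound also controls all $k$-particle densities in $L^1$. It applies equally to an impurity and to a majority species.

Let us specialize to the infinite-particle limit of Ref. [2], for any fixed number of species. The pair potentials are $\lambda_{ab}W_{ab}$. The ratios $N_a/N$ and the parameters $\Lambda_{ab}=\lambda_{ab}(N_b-\delta_{ab})$ are held fixed, and so are the constants in our hypotheses.

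The equations for one orbital per species then do not contain $N$. Neither do $D$, $K$, and $G$ on the invariant subspace of those $f$ with one function per species. On this subspace, $G=1$ only if all $w_{ij}$ vanish, that is, only if $V$ is a sum of one-body terms.

Thus, for every interacting mixture in either class and for large $N$, *the error in (23) is of exact order $k/N$*. It tends to zero if and only if $k=o(N)$. This locates the boundary between the few-particle densities, which mean-field theory reproduces, and the collective properties to which we turn next.

### D. Variances and uncertainty product

Consider $O=\sum_io_i$, where $o_i$ is a symmetric operator acting on particle $i$, and

$$
\|o_i\chi\|\le m\|(1+L_i)^{1/2}\chi\|. \tag{24}
$$

This allows all bounded operators and the momentum, as well as the position in convex mixtures. Subtract from each $o_i$ its mean-field expectation value, which at most doubles $m$. Write $o_i1=f_i+\mathrm ig_i$ with $f,g\in\mathfrak h$. The mean-field variance is

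$$
\Delta^2_{O,GP}=\|f\|^2+\|g\|^2\le Cm^2N,
$$

and

$$
O=Q(f)+\mathrm i\Pi(g)+\sum_it_i,\qquad t_i=q_io_iq_i .
$$

For $i\ne j$ we have $\langle t_i\psi,t_j\psi\rangle=\langle t_iq_j\psi,t_jq_i\psi\rangle$. Therefore (20) and (24) imply

$$
\Big\|\sum_it_i\psi\Big\|^2\le Cm^2\Big(\langle L\rangle+\sum_j\langle q_jL\rangle\Big)\le Cm^2 .
$$

Together with (22), this also gives $|\langle O\rangle|\le Cm$.

The functions $Q(f)\psi$ and $\Pi(g)\psi$ are real, so they do not interfere in $\|O\psi\|^2$. Using (21), and then (18) and (20), we find

$$
\|Q(f)\psi\|^2=\tfrac12\big\langle[Q(f),\Pi(Gf)]\big\rangle+O(N^{-1/2}\|f\|^2)=\langle f,Gf\rangle+O(N^{-1/2}\|f\|^2).
$$

By (21), $\Pi(g)\psi$ can be replaced by $Q(G^{-1}g)\psi$, so its squared norm is $\langle g,G^{-1}g\rangle+O(N^{-1/2}\|g\|^2)$. Collecting the terms, we arrive at:

**Theorem 4.** *For a convex or miscible mixture in the regime (8), and for every observable obeying (24),*

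$$
\left|\Delta_O^2-\langle f,Gf\rangle-\langle g,G^{-1}g\rangle\right|\le Cm^2\sqrt N . \tag{25}
$$

Gross-Pitaevskii theory amounts to setting $G=1$. In the infinite-particle limit of an interacting mixture, $G\ne1$. Since bounded functions are dense in $\mathfrak h$, mean-field theory then gives the wrong variance per particle for some bounded function of position.

For the collective position $\sum_ic_ix_{i,1}$ of a convex mixture, $f_i$ is the centered function $c_ix_{i,1}$. The corresponding momentum has $g=Df$. The leading term of the uncertainty product is therefore

$$
\langle f,Gf\rangle\langle Df,G^{-1}Df\rangle\ge\langle f,Df\rangle^2=\tfrac14\Big(\sum_ic_i^2\Big)^2 .
$$

Equality holds exactly when $D^{1/2}f$ is an eigenvector of $\varepsilon$, that is, when the collective coordinate is a normal mode.

As a check, take the model of Ref. [2] with trap frequency $\omega_0$, and let $\Omega_0^2=\omega_0^2+2(\Lambda_1+\Lambda_2)$. For the center of mass,

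$$
Df=\Omega_0f,\qquad Kf=-\frac{\Lambda_1+\Lambda_2}{\Omega_0}f,\qquad Gf=\frac{\Omega_0}{\omega_0}f .
$$

This reproduces the ratios of variances found there and the minimal uncertainty product.

## IV. CONCLUDING REMARKS

The conclusions drawn from the solvable mixture extend to two broad classes of anharmonic mixtures, with error bounds at finite $N$ that do not depend on the number of species. For convex mixtures, the correlation energy is enclosed by bounds that the HIM saturates. In both classes, the error of mean-field theory for $k$ particles is at most of order $k/N$, and no better rate holds in general. The single operator $G$ supplies both the lower bound on this error and the correct variances.

The analysis does not cover singular potentials, the dilute limit in which the scattering length replaces the pair potential, or the demixed phase. The leading order in the dilute limit is treated for two miscible species in Ref. [6]. We do not claim that the error $\sqrt N$ in (25) is optimal.

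## APPENDIX: PROOF OF THE LEMMA

Write $\|\chi\|_+=\|(1+L)^{1/2}\chi\|$. The operators $L$ and $\mathcal H$ have the same form domain, and commutators are understood as forms on it. By (16), $\|\psi\|_+\le C$.

**1. The fluctuating field.** There are positive functions $r_i(x_i)$ such that

$$
|w_{ij}|\le\frac\Lambda Nr_ir_j,\qquad\|r_i\chi\|\le C\|(1+L_i)^{1/2}\chi\|. \tag{A1}
$$

For miscible mixtures take $r_i=1$. For convex mixtures take $r_i(x)=\int|x-x'|\,d\mu_i(x')$, so that the first bound follows from (6).

For the second bound, let $y$ be the displacement of $x_i$ from the maximum of $\phi_i$. Then $y\cdot\nabla_iv\ge|y|^2$, and integration by parts gives

$$
2\|y\chi\|^2\le d\|\chi\|^2+2\|y\chi\|\|\nabla_i\chi\|.
$$

Thus $\|y\chi\|^2\le d\|\chi\|^2+\|\nabla_i\chi\|^2$, and $r_i\le|y|+\sqrt d$. This proves (A1). In particular, $\|r_i\|\le C$ and $\|r_iq_i\chi\|\le C\|L_i^{1/2}\chi\|$.

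Every $g\in\mathfrak h$ satisfies the operator identity

$$
\sum_jg_j(x_j)=Q(g)+\sum_jq_jg_jq_j . \tag{A2}
$$

If $|g_j|\le a_jr_j$, then (19), (A1), and the Cauchy-Schwarz inequality give

$$
\Big\|\sum_jg_j\chi\Big\|\le C\Big(\sum_ja_j^2\Big)^{1/2}\|\chi\|_+ . \tag{A3}
$$

Apply this, at fixed $x_i$ and in the remaining variables, to the field $h_i=\sum_{j\ne i}w_{ij}$. We obtain

$$
\|r_i^{-1}h_i\chi\|\le CN^{-1/2}\|(1+L-L_i)^{1/2}\chi\|. \tag{A4}
$$

The same bound holds if one term is omitted from $h_i$.

**2. Proof of (20).** Write $\mathcal H=\mathcal H_i+L_i+h_i$, where $\mathcal H_i$ does not act on $x_i$. Since $p_ih_ip_i=0$, testing on functions independent of $x_i$ shows that $\mathcal H_i\ge0$ and $c(L-L_i)\le\mathcal H_i+C$. From $\langle q_i\psi,\mathcal H\psi\rangle=0$ and (A4),

$$
\langle q_i\mathcal H_i\rangle+\langle L_i\rangle\le\|r_iq_i\psi\|\,\|r_i^{-1}h_i\psi\|\le CN^{-1/2}\langle L_i\rangle^{1/2}.
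$$

Both terms on the left are thus at most $C/N$. This gives the first estimate in (20).

Now let $\chi=q_iq_j\psi$, $\ell^2=\langle\chi,(L_i+L_j)\chi\rangle$, and $h_i'=h_i-w_{ij}$, $h_j'=h_j-w_{ij}$. The part of $\mathcal H$ acting on neither particle is again nonnegative. Also, $h_i'$ commutes with $q_j$, and $h_j'$ with $q_i$. Hence $\langle\chi,\mathcal H\psi\rangle=0$ implies

$$
\ell^2\le|\langle\chi,w_{ij}\psi\rangle|+|\langle\chi,h_i'q_j\psi\rangle|+|\langle\chi,h_j'q_i\psi\rangle|.
$$

The first term is at most $(\Lambda/N)\|r_i\chi\|\|r_j\psi\|\le C\ell/N$. The second is at most $C\ell N^{-1/2}\|q_j\psi\|_+\le C\ell/N$, and likewise the third. Therefore $\langle q_iq_j\rangle\le\ell^2\le C/N^2$.

**3. Equations of motion.** Let $f$ be in the domain of $D$, and abbreviate $b_i=b_i(f_i)$. Then $[L,b(f)]=-b(Df)$ and $[R,b_i]=[h_i,b_i]$.

Define the function $\kappa_i=\int f_ih_i\,d\mu_i$ of the other coordinates. Using $b_ih_ip_i=\kappa_ip_i$, we get

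$$
[h_i,b_i]=-\kappa_i+F_i,\qquad F_i=(h_ib_i+\kappa_i-b_ih_i)q_i .
$$

Since $\sum_i\kappa_i=\sum_j(Kf)_j(x_j)$, Eq. (A2) yields

$$
[\mathcal H,b(f)]=-b(Df)-Q(Kf)+\sum_iF_i-\sum_jq_j(Kf)_jq_j . \tag{A5}
$$

The three parts of $\langle\chi,F_i\chi'\rangle$ are bounded, respectively, by

$$
\|r_i^{-1}h_i\chi\|\,\|r_ib_i\chi'\|,\qquad\|\kappa_i\chi\|\,\|q_i\chi'\|,\qquad\|r_i^{-1}h_ib_i^\dagger\chi\|\,\|r_iq_i\chi'\|.
$$

In the first, use (A4) and $\|r_ib_i\chi'\|\le C\|f_i\|\|q_i\chi'\|$. In the second, use (A3) with $a_j=C\|f_i\|/N$. In the third, use (A4) and the fact that $b_i^\dagger$ commutes with $L-L_i$. The outcome is

$$
|\langle\chi,F_i\chi'\rangle|\le CN^{-1/2}\|f_i\|\,\|\chi\|_+\|L_i^{1/2}\chi'\|. \tag{A6}
$$

Moreover, (A1) gives

$$
|(Kf)_j|\le\frac CN\,r_j\sum_i\|f_i\|\le CN^{-1/2}\|f\|\,r_j . \tag{A7}
$$

By the Cauchy-Schwarz inequality, the last two sums in (A5) define a form bounded by $CN^{-1/2}\|f\|\|\chi\|_+\|\chi'\|_+$. This bound also holds for its adjoint. Up to errors with the same bound,

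$$
[\mathcal H,Q(f)]\simeq\Pi(Df),\qquad[\mathcal H,\Pi(f)]\simeq Q\big((D+2K)f\big). \tag{A8}
$$

**4. Proof of (21).** The operator $\varepsilon$ has compact resolvent. Let $g$ be a finite linear combination of its eigenvectors. Since $K$ is bounded, the eigenvalue equation shows that $D^{1/2}g$ and $D^{-1/2}\varepsilon g$ belong to the domain of $D$. Put

$$
\zeta(g)=\big[Q(D^{-1/2}\varepsilon g)-\Pi(D^{1/2}g)\big]\psi .
$$

Equations (17) and (A8), with $\mathcal H\psi=0$ and $cD\le\varepsilon\le CD$, give

$$
\mathcal H\zeta(g)+\zeta(\varepsilon g)=\rho(g),\qquad|\langle\chi,\rho(g)\rangle|\le CN^{-1/2}\|\varepsilon^{1/2}g\|\,\|\chi\|_+ .
$$

Differentiating $e^{-t\mathcal H}\zeta(e^{-t\varepsilon}g)$, which tends to zero as $t\to\infty$, we obtain

$$
\zeta(g)=\int_0^\infty e^{-t\mathcal H}\rho(e^{-t\varepsilon}g)\,dt .
$$

By (16) and the spectral theorem, $\|e^{-t\mathcal H}\chi\|_+\le C(1+t^{-1/2})\|\chi\|$. Since $\varepsilon\ge c$,

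$$
\|\zeta(g)\|\le CN^{-1/2}\|\varepsilon^{1/2}g\|\int_0^\infty(1+t^{-1/2})e^{-ct}dt .
$$

Set $f=D^{-1/2}\varepsilon g$. Then $D^{1/2}g=Gf$ and $\|\varepsilon^{1/2}g\|\le C\|f\|$. Such $f$ are dense, because $D^{-1/2}\varepsilon^{1/2}$ is bounded with bounded inverse. This proves (21).

**5. Proof of (22).** The operator $\Pi$ is antisymmetric and $\psi$ is real. Hence (21) implies $|\langle Q(f)\rangle|\le CN^{-1/2}\|f\|$ for all $f$.

Now take $f$ with the single nonzero component $f_i$, and take the expectation of (A5). The left side vanishes. By (A7), $|(Kf)_j|\le C\|f_i\|r_j/N$, so $\|Kf\|\le CN^{-1/2}\|f_i\|$. Each of

$$
|\langle Q(Kf)\rangle|,\qquad|\langle F_i\rangle|,\qquad\sum_j|\langle q_j(Kf)_jq_j\rangle|
$$

is then at most $C\|f_i\|/N$. For the middle one we used (A6) and (20). Consequently $|\langle b_i(L_if_i)\rangle|\le C\|f_i\|/N$. Replacing $f_i$ by $L_i^{-1}f_i$ and using (7) proves (22). ∎
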